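\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Sharper upper bounds in the Erd\H{o}s unit distance problem for small point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lower the best known upper bound on the maximum number $u(n)$ of unit distances among $n$ points in the plane for every $n\in\{24,\ldots,30\}$.
For example, the bound $u(30)\leq110$ of Alexeev, Mixon and Parshall becomes $u(30)\leq104$.

We take their results for $n\leq23$ as input and use no further computer search.
On the combinatorial side, deleting vertices shows that a counterexample has no small dense set of low-degree vertices.
On the geometric side, we limit the number of rhombi at a vertex by tracking sums of three unit vectors.
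\end{abstract}

\section{Introduction}

Given a finite set of points in the plane, join two of them whenever their distance is $1$.
We call the result a \textit{unit-distance graph}, and we write $u(n)$ for the largest number of edges in such a graph on $n$ vertices.
The problem of estimating $u(n)$ goes back to Erd\H{o}s~\cite{Erdos}.
His conjecture $u(n)=n^{1+o(1)}$ was disproved by OpenAI in 2026 (see~\cite{AlonEtal,Sawin}), and a recent preprint~\cite{OpenAI} gives a power saving over the classical bound $O(n^{4/3})$ of~\cite{SST}.
These asymptotic results leave the small cases untouched.

For small $n$, Schade~\cite{Schade} determined $u(n)$ up to $n=14$, and \'Agoston and P\'alv\"olgyi~\cite{AP} settled $n=15$.
Using an extensive computation, Alexeev, Mixon and Parshall~\cite{AMP} found $u(n)$ and all of the densest graphs up to $n=21$.
They also proved $u(22)\leq61$, and they obtained upper bounds for $23\leq n\leq30$ by iterating Schade's inequality
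\begin{equation}
\label{eq.schade}
u(n)\leq\Big\lfloor\frac{n}{n-2}\cdot u(n-1)\Big\rfloor,
\end{equation}
which comes from deleting a vertex of minimum degree.
To our knowledge, these bounds have not been improved since.
We improve seven of the nine.

\begin{theorem}[Main Result]\
\label{thm.main}
\begin{itemize}
\item[(a)]
For each $n\in\{24,25,26\}$, it holds that $u(n)\leq5n-49$.
\item[(b)]
It holds that $u(27)\leq87$, $u(28)\leq92$, $u(29)\leq98$ and $u(30)\leq104$.
\end{itemize}
\end{theorem}

Table~\ref{table.bounds} compares Theorem~\ref{thm.main} with earlier work.
We do not improve the bounds for $n=22$ and $n=23$, and we determine no new exact value of $u(n)$.

\begin{table}[ht]
\caption{\label{table.bounds}Bounds on $u(n)$. The lower bounds are from~\cite{Schade,AP}; see also~\cite{Engel}.}
\begin{center}
\begin{tabular}{l|ccccccccc}
$n$&22&23&24&25&26&27&28&29&30\\\hline
lower bound&60&64&68&72&76&81&85&89&93\\
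upper bound in this paper&&&\bf71&\bf76&\bf81&\bf87&\bf92&\bf98&\bf104\\
upper bound in \cite{AMP}&61&66&72&78&84&90&96&103&110
\end{tabular}
\end{center}
\end{table}

In view of \eqref{eq.schade}, it suffices to rule out, in turn, unit-distance graphs with $n$ vertices and $m$ edges for
\[
(n,m)=(24,72),\quad(25,77),\quad(26,82),\quad(28,93),\quad(30,105).
\]
In Section~\ref{section.dense}, we use the results of~\cite{AMP} to show that small sets of low-degree vertices in such a graph must be sparse.
In Section~\ref{section.rhombi}, we study the rhombi at a fixed vertex.
Counting paths of length two forces many rhombi, while the geometry leaves little room for the edges at their far corners.
Section~\ref{section.cycles} combines these two filters with girth estimates to prove part~(a), and Section~\ref{section.tight} refines them to prove part~(b).
Section~\ref{section.discuss} describes what remains open.

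Several of the ingredients have precedents.
Vertex deletion is due to Schade~\cite{Schade}.
The closest earlier argument is the proof of $u(15)=37$ in~\cite{AP}, which also counts paths of length two from a fixed vertex; local arguments of a similar kind appear in Winkler's account~\cite{Winkler} of Harborth's theorem on $5$-regular point sets.
The linear relation imposed by a rhombus is central to~\cite{GP,AMP}, and the configuration in Lemma~\ref{lem.triple} is the one behind Johnson's three-circle theorem~\cite{Johnson}.

\section{Filtering with dense subgraphs}
\label{section.dense}

We identify the plane with $\mathbb{C}$.
For a graph with vertex set $V$, we write $N(x)$ for the neighborhood of $x$ and $e(S)$ for the number of edges within $S\subseteq V$.
Two distinct unit circles meet in at most two points, which gives three facts that we use freely.
Two distinct points have at most two common neighbors.
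Three distinct points have at most one.
If distinct points $x,y$ have distinct common neighbors $x',y'$, then $x+y=x'+y'$.

Let $W$ denote the wheel on $7$ vertices.
The following is all that we import from~\cite{AMP}.

\begin{theorem}[Alexeev, Mixon and Parshall]\
\label{thm.amp}
\begin{itemize}
\item[(a)]
$u(4)=5$, $u(5)=7$, $u(6)=9$, $u(8)=14$, $u(21)=57$, $u(22)\leq61$ and $u(23)\leq66$.
\item[(b)]
A unit-distance graph with $21$ vertices and $57$ edges either is the Cartesian product $W\,\square\,K_3$ or has a vertex of degree $3$.
\end{itemize}
\end{theorem}

The first four values in (a) were already known~\cite{Schade}.
Part (b) is read off from Theorem~1(c) of~\cite{AMP}, according to which there are exactly five such graphs.
In their table of graph6 codes, the first is $W\,\square\,K_3$.
In the other four, vertex $0$ has neighborhood $\{3,11,18\}$, $\{3,17,18\}$, $\{3,11,18\}$ and $\{10,11,18\}$, respectively.

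Our first observation is that these five graphs are hard to extend.

\begin{lemma}
\label{lem.extend}
If a unit-distance graph on $21+s$ vertices has a subgraph with $21$ vertices and $57$ edges, then it has at most $57+3s+u(s+1)$ edges.
\end{lemma}

\begin{proof}
If the subgraph has a vertex of degree $3$, then deleting it leaves $20$ vertices with $54$ edges.
Since $u(21)=57$, each of the other $s+1$ vertices has at most three neighbors among these $20$.
The number of edges is then at most $54+3(s+1)+u(s+1)$.

Otherwise, the subgraph is $W\,\square\,K_3$, and it suffices to show that no outside vertex $x$ has four neighbors in it.
Each of the three copies of $W$ is a regular hexagon with its center, and the rhombi between them make them translates of one another.
If $x$ has four neighbors, then two lie in the same copy, which we may take to be $W_0:=\{0\}\cup\{\zeta:\zeta^6=1\}$.
Put $\Lambda:=\mathbb{Z}[e^{\pi i/3}]$.
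Each other copy has the form $W_0+\tau$ with $|\tau|=1$ and $\tau\notin W_0$, and so $\tau\notin\Lambda$.

The nonzero distances up to $2$ in $\Lambda$ are $1$, $\sqrt3$ and $2$.
In each case, the unit circles about two lattice points meet only in $\Lambda$.
Hence $x\in\Lambda$.
If $x$ were adjacent to $w+\tau$ with $w\in W_0$, then $\tau$ would be at unit distance from the distinct lattice points $0$ and $x-w$, forcing $\tau\in\Lambda$.
Thus all four neighbors lie in $W_0$.
This is impossible, since $x$ is not adjacent to $0$ and has at most two common neighbors with it.
\end{proof}

Define the \textit{excess} of a vertex by $\eps(x):=\deg(x)-6$, and put $\eps(S):=\sum_{x\in S}\eps(x)$.

\begin{lemma}
\label{lem.delete}
Let $(n,m,j)$ be one of $(24,72,1)$, $(25,77,1)$, $(26,82,1)$ and $(28,93,2)$.
Suppose that $u(n-1)\leq m-6$ and that $u(k)\leq5k-49$ for $22\leq k\leq n-j$.
Then every unit-distance graph with $n$ vertices and $m$ edges has minimum degree at least $6$ and satisfies
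\begin{equation}
\label{eq.sparse}
e(S)\leq|S|-j+\eps(S)
\qquad\text{whenever}\qquad
j\leq|S|\leq n-21.
\end{equation}
\end{lemma}

\begin{proof}
The degree bound follows from $u(n-1)\leq m-6$.
In all four cases, we have $m=5n-49+j$ and $57+3(n-21)+u(n-20)=m-1$.
By Lemma~\ref{lem.extend}, any $21$ vertices therefore span at most $56=5\cdot21-49$ edges.
Together with the hypothesis, this shows that deleting $S$ leaves at most $5(n-|S|)-49$ edges.
That is,
\[
m-6|S|-\eps(S)+e(S)\leq m-j-5|S|.
\qedhere
\]
\end{proof}

We will treat the values of $n$ in increasing order, so the hypotheses of Lemma~\ref{lem.delete} will be available each time we need them.
For these graphs, $L$ denotes the set of vertices of degree $6$, and $H$ denotes the set of vertices of higher degree.

\section{Filtering with rhombi}
\label{section.rhombi}

Fix a vertex $p$ of a unit-distance graph, and translate so that $p=0$.
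Let $v_1,\ldots,v_d$ be its neighbors, let $t$ be the number of triangles containing $p$, and put
\[
X:=V\setminus\{p,v_1,\ldots,v_d\}.
\]
A vertex of $X$ has at most two neighbors in $N(p)$.
If it has two, say $v_i$ and $v_j$, then it equals $v_i+v_j$.
We call it the \textit{corner} $ij$, with \textit{indices} $i$ and $j$.
Let $D$ denote the set of corners.
There are at most $|X|+|D|$ edges between $N(p)$ and $X$, and so
\begin{equation}
\label{eq.corners}
|D|\geq\sum_{i=1}^d\big(\deg(v_i)-1\big)-2t-|X|.
\end{equation}

A corner $q$ has exactly $\deg(q)-2$ neighbors in $X$, and we wish to show that there is no room for all of these edges.
For $q\in X$, let $F_q$ be the graph on $\{1,\ldots,d\}$ in which $ij$ is an edge when $ij$ is a corner adjacent to $q$.

\begin{lemma}
\label{lem.triple}
For every $q\in X$, the following hold.
\begin{itemize}
\item[(a)]
Every component of $F_q$ has at most three vertices.
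If $\{i,j,k\}$ is a component, then $q=v_i+v_j+v_k$.
\item[(b)]
If $q$ is the corner $kl$ and $kj$ is an edge of $F_q$, then $v_j$ is adjacent to $v_l$.
\end{itemize}
\end{lemma}

\begin{proof}
If $ij$ and $ik$ are edges of $F_q$, then $v_i+v_j$ and $v_i+v_k$ are common neighbors of $v_i$ and $q$, and so $q=v_i+v_j+v_k$.
A component with four or more vertices would contain two connected triples that differ in exactly one element, and these cannot have the same sum.
This gives (a).
For (b), we have $|v_l-v_j|=|q-(v_k+v_j)|=1$.
\end{proof}

The most troublesome corners are those that are also sums of three neighbors of $p$.
When $p$ lies in no triangle, we can limit their number by reducing modulo $2$.

\begin{lemma}
\label{lem.trianglefree}
Consider a unit-distance graph with $n$ vertices and minimum degree $\delta\geq6$, and suppose that the vertex $p$ lies in no triangle.
\begin{itemize}
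\item[(a)]
If $\deg(p)=6$, then $n\geq25$.
\item[(b)]
If $\deg(p)=7$, then $n\geq27$. If in addition $\delta=7$, then $n\geq32$.
\end{itemize}
\end{lemma}

\begin{proof}
Counting the edges from corners into $X$ gives
\begin{equation}
\label{eq.double}
(\delta-2)|D|\leq\sum_{q\in X}|E(F_q)|.
\end{equation}
Call a corner $q$ \textit{special} if $F_q$ has a component with three vertices.
By Lemma~\ref{lem.triple}(b), the two indices of a corner $q$ are isolated in $F_q$.
Thus $F_q$ has at most $2$ edges if $q$ is not special, and at most $d-3$ edges if it is.

A special corner $q$ is both a sum of two $v_i$'s and a sum of three others.
Writing $\sigma:=v_1+\cdots+v_d$, we get
\[
2q=\sigma-\sum_{i\in R}v_i,
\]
where $R$ is the set of the $d-5$ unused indices.
In particular, $R$ determines $q$.
Let $M$ be the additive group generated by the differences $v_i-v_j$, and let $\bar v_i$ be the class of $v_i-v_1$ in $M/2M$.
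Any two corners differ by an element of $M$, and so $\sum_{i\in R}\bar v_i$ is the same for all special corners.
Since the $v_i$ are not collinear, $M$ is free abelian of rank at least $2$, and $|M/2M|\geq4$.
The $\bar v_i$ generate this group and $\bar v_1=0$, so they take at least three distinct values.

For (a), each $R$ is a singleton, and at most four of the $\bar v_i$ coincide.
Hence there are at most four special corners.
For any $q\in X$, the graph $F_q$ has at most $4$ edges unless it has two components with three vertices.
In that case it has at most $6$ edges and $2q=\sigma$, so this happens at most once.
Now \eqref{eq.double} gives
\[
4|D|\leq(2|D|+4)+4(|X|-|D|)+2.
\]
By \eqref{eq.corners}, we have $|D|\geq30-|X|$, and so $10|X|\geq174$.
Thus $n=|X|+7\geq25$.

For (b), the sets $R$ are the edges of a graph on seven indices.
If the common value of $\sum_{i\in R}\bar v_i$ is zero, then every edge joins two indices with the same class, and there are at most $\binom52=10$ edges.
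Otherwise the graph is bipartite, and there are at most $12$.
Every $F_q$ has at most $6$ edges, so \eqref{eq.double} gives
\[
(\delta-2)|D|\leq(2|D|+24)+6(|X|-|D|).
\]
By \eqref{eq.corners}, we have $|D|\geq7(\delta-1)-|X|$.
It follows that $14|X|\geq256$ if $\delta=6$ and that $15|X|\geq354$ if $\delta=7$.
Since $n=|X|+8$, we are done.
\end{proof}

When $p$ does lie in triangles, we restrict attention to a well-chosen set $J$ of corners.
We write $\nu(q)$ for the number of neighbors of $q$ in $J$.

\begin{lemma}
\label{lem.eight}
Let $J$ be a set of eight corners whose indices lie in a set of size five.
Then $\nu(q)\leq3$ for every $q\in X$, and $\nu(q)\leq2$ whenever the neighbors of $q$ in $J$ use at most four indices, except that at most five vertices $q$ may exceed these bounds by $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.triple}(a), the bounds hold unless $q$ is adjacent to three members $ij$, $ik$, $jk$ of $J$, in which case they are exceeded by at most $1$.
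Such a triangle determines $q$.
Finally, $K_5$ with two edges removed has at most $10-3-3+1=5$ triangles.
\end{proof}

\section{Filtering with short cycles}
\label{section.cycles}

When $j=1$, the inequality \eqref{eq.sparse} says that $L$ contains no cycle of length at most $n-21$.
We exploit this with the following estimates of Moore type.
Results of this kind are well known (see~\cite{AD,AHL,GKL}), and we include proofs for completeness.

\begin{lemma}\
\label{lem.girth}
\begin{itemize}
\item[(a)]
A graph on $21$ vertices with girth at least $5$ has at most $46$ edges.
\item[(b)]
A graph on $18$, $19$ or $20$ vertices with girth at least $6$ and maximum degree at most $6$ has at most $29$, $32$ or $35$ edges, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Say the graph has $k$ vertices and $f$ edges, and write $d_x$ for the degree of $x$.
For (a), we have $\sum_{y\in N(x)}d_y\leq20$ for every $x$.
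Summing gives $\sum_xd_x^2\leq420$, and so $(2f)^2\leq21\cdot420$.

For (b), the number of vertices within distance $2$ of an edge $xy$ is
\[
b(xy):=d_x+d_y+\sum_{z\in N(x)\setminus\{y\}}(d_z-1)+\sum_{z\in N(y)\setminus\{x\}}(d_z-1).
\]
As $xy$ ranges over the edges, the two sums count each path of length three twice.
Hence
\[
kf\geq\sum_{xy}b(xy)=\sum_{xy}\big(d_x+d_y+2(d_x-1)(d_y-1)\big).
\]
For integers $1\leq\alpha\leq\beta\leq6$, one checks that
\[
\alpha+\beta+2(\alpha-1)(\beta-1)\geq54-\frac{60}{\alpha}-\frac{60}{\beta},
\]
with equality only at $(3,3)$ and $(3,4)$.
Since $\sum_{xy}(1/d_x+1/d_y)\leq k$, we obtain $kf\geq54f-60k$.
This settles $k=19$ and $k=20$, and it gives $f\leq30$ for $k=18$.

If $k=18$ and $f=30$, then equality holds throughout.
Thus there are twelve vertices of degree $3$ and six pairwise non-adjacent vertices of degree $4$, and $b(xy)=18$ for every edge.
When $d_x=4$, this last equation says that the other two neighbors of $y$ have degrees $3$ and $4$.
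There are $24$ such edges $xy$, so every vertex of degree $3$ has two neighbors of degree $4$ and one of degree $3$.
Now fix $x$ of degree $4$.
It reaches four vertices of degree $4$ by paths of length two, and at least two by paths of length three.
The girth makes all of these distinct, giving seven vertices of degree $4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
\textbf{The case $n=24$.}
By \eqref{eq.schade}, we have $u(24)\leq72$.
By Lemma~\ref{lem.delete}, a graph with $72$ edges is $6$-regular and triangle-free, contradicting Lemma~\ref{lem.trianglefree}(a).

\medskip\noindent
\textbf{The case $n=25$.}
Now \eqref{eq.schade} gives $u(25)\leq77$.
In a graph with $77$ edges, we have $\eps(V)=4$, and $L$ induces a graph of girth at least $5$.
Delete four vertices, including all of $H$.
This removes at most $28$ edges and leaves at least $49$, contradicting Lemma~\ref{lem.girth}(a).

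\medskip\noindent
\textbf{The case $n=26$.}
Now \eqref{eq.schade} gives $u(26)\leq82$.
In a graph with $82$ edges, we have $\eps(V)=8$, and $L$ induces a graph of girth at least $6$.
We first use Lemma~\ref{lem.girth}(b) to find a vertex $p$ of degree $7$ with $N(p)\subseteq L$.
If $|H|\leq6$, then deleting six vertices that include $H$ leaves at least $82-44=38$ edges on $20$ vertices, which is too many.
If $|H|=7$, then $e(L)=32+e(H)$, so $H$ is independent, and six of its vertices have degree $7$.
If $|H|=8$, then all of $H$ has degree $7$ and $e(L)=26+e(H)$, so $e(H)\leq3$ and some vertex of $H$ has no neighbor in $H$.

Use the notation of Section~\ref{section.rhombi} at $p$.
Lemma~\ref{lem.trianglefree}(b) gives $t\geq1$.
Two triangles at $p$ would span a set $S$ with $|S|\leq5$, $\eps(S)=1$ and $e(S)\geq|S|+1$, contradicting \eqref{eq.sparse}.
Thus $t=1$, say with $v_1$ adjacent to $v_2$.
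Since $|X|=18$, \eqref{eq.corners} gives $|D|\geq15$.

If a corner has $1$ or $2$ as an index, then this corner, its two neighbors in $N(p)$, and $p,v_1,v_2$ form a set $S$ with $|S|\leq5$ and $e(S)\geq|S|+1$.
By \eqref{eq.sparse}, such a corner lies in $H$.
As $|H\setminus\{p\}|\leq7$, we may select a set $J\subseteq L$ of eight corners, all with indices in $\{3,\ldots,7\}$.

The set $J$ is independent.
Indeed, adjacent members $ij$ and $ik$ would form a triangle in $L$ with $v_i$.
Suppose instead that $ij$ and $kl$ are adjacent members with four distinct indices.
Only two pairs are missing from $J$, so after relabeling we have $ik\in J$.
Then $ij,v_i,ik,v_k,kl$ is a $5$-cycle in $L$.

It follows that $J$ sends $8\cdot4=32$ edges to the ten vertices of $X\setminus J$.
Every corner $q$ other than $12$ has an index in $\{3,\ldots,7\}$, and by Lemma~\ref{lem.triple}(b), no neighbor of $q$ in $J$ uses that index.
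Since $|D|\geq15$, this applies to all but at most four vertices of $X\setminus J$.
Lemma~\ref{lem.eight} then bounds the number of edges by $2\cdot10+4+5=29$, a contradiction.
\end{proof}

\section{Filtering with tight sets}
\label{section.tight}

Part (a) and \eqref{eq.schade} give $u(27)\leq87$ and $u(28)\leq93$.
Most of this section is spent saving one more edge.

\begin{lemma}
\label{lem.28}
There is no unit-distance graph with $28$ vertices and $93$ edges.
\end{lemma}

\begin{proof}
Suppose otherwise, and apply Lemma~\ref{lem.delete} with $j=2$.
Then $\eps(V)=18$, and $L$ is independent.
Write $|H|=18-a$ and $|L|=10+a$.
Since $6|L|\leq93$, we have $0\leq a\leq5$.
For $g\in H$, let $\ell(g)$ be the number of its neighbors in $L$.

Call a nonempty set $S$ \textit{tight} if $e(S)\geq|S|-2+\eps(S)$.
A single vertex of degree $7$ is tight.
A tight set remains tight when we add a vertex of $L$ with a neighbor in the set, or a vertex of degree $7$ with two neighbors in the set.
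Applying \eqref{eq.sparse} to $S\cup\{x\}$ gives the following rule:
\begin{equation}
\label{eq.tight}
\text{if $S$ is tight, $|S|\leq6$ and $x\notin S$, then $|N(x)\cap S|\leq1+\eps(x)$.}
\end{equation}

\medskip\noindent
\textbf{Step 1: every vertex $p$ of degree $7$ has $\ell(p)\leq4$.}
Suppose $\ell:=\ell(p)\geq5$, and put $A:=N(p)\cap L$.
There are $5\ell$ edges from $A$ to $H\setminus\{p\}$.
Each $g\in H\setminus\{p\}$ receives at most two of them.
If $g$ receives more than $\eps(g)$, then it has degree $7$ and receives exactly two.
In this case, $g$ is not adjacent to $p$ by \eqref{eq.tight}, so it is a corner at $p$.
Since $\eps(H\setminus\{p\})=17$, there are at least $5\ell-17$ corners of degree $7$ with both of their neighbors from $N(p)$ in $A$.
For $\ell\in\{5,6,7\}$, we have $10(5\ell-17)/\binom{\ell}{2}\geq8$.
By averaging, we may select a set $J$ of eight such corners that use only five indices.

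Two members of $J$ use at most four of the $v_i$.
These $v_i$, together with $p$ and the first member, form a tight set of size at most $6$.
The second member already has two neighbors in this set, so \eqref{eq.tight} shows that the two members are not adjacent.
Hence $J$ sends $8\cdot5=40$ edges to the twelve vertices of $X\setminus J$.

If $ij,ik\in J$, then $\{p,v_i,v_j,v_k,ij,ik\}$ is tight, so no vertex of $X\cap L$ is adjacent to both corners.
Thus $\nu(q)\leq2$ for each $q\in X\cap L$, and there are $|L|-\ell\geq3$ such vertices.
Lemma~\ref{lem.eight} now bounds the number of edges by $3\cdot2+9\cdot3+5=38$, a contradiction.

\medskip\noindent
\textbf{Step 2: $a=0$, and some vertex $p$ of degree $7$ has $\ell(p)=4$.}
Let $k$ be the number of vertices $g$ of degree $7$ with $\ell(g)=4$.
Every other $g\in H$ satisfies $\ell(g)\leq5\eps(g)-2$.
This follows from Step~1 if $\eps(g)=1$, and from $\ell(g)\leq6+\eps(g)$ otherwise.
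Therefore
\[
6(10+a)=\sum_{g\in H}\ell(g)\leq90-2(18-a)+k,
\]
that is, $k\geq6+4a$.

Suppose $1\leq a\leq5$.
Then $6k>\binom{10+a}{2}$, so two of these $k$ vertices, say $p$ and $p'$, have two common neighbors $x,x'\in L$.
They are not adjacent, by \eqref{eq.tight} applied to $\{p,x,x'\}$.
Let $B$ and $B'$ be the pairs of remaining neighbors of $p$ and $p'$ in $L$; these pairs are disjoint.
Put $S:=\{p,p',x,x'\}\cup B\cup B'$.
The number of edges from $S$ to $H\setminus\{p,p'\}$ is $(6\cdot6-8)+2\cdot3=34$.

For any $b\in B$ and $b'\in B'$, the set $\{p,p',x,x',b,b'\}$ is tight.
Given $g\in H\setminus\{p,p'\}$, choose $b$ and $b'$ adjacent to $g$ whenever possible.
Then \eqref{eq.tight} gives
\[
|N(g)\cap S|\leq1+\eps(g)+\mathbf{1}_{B\subseteq N(g)}+\mathbf{1}_{B'\subseteq N(g)}.
\]
Each indicator is nonzero for at most one $g$, since $p$ is already a common neighbor of $B$ and $p'$ is one of $B'$.
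Summing over $g$ yields $34\leq(16-a)+16+2$, a contradiction.

\medskip\noindent
\textbf{Step 3: the case $a=0$.}
All $18$ vertices of $H$ now have degree $7$.
Take $p$ as in Step~2, let $v_1,\ldots,v_4$ be its neighbors in $L$, and put $K:=\{p,v_1,\ldots,v_4\}$.
This tight set sends $3+4\cdot5=23$ edges to the other $17$ vertices of $H$, each of which receives at most two.
Let $J$ consist of those that receive two, and call those that receive none \textit{remote}.
Then exactly $|J|-6$ vertices are remote.

A member of $J$ is either a corner with indices in $\{1,2,3,4\}$, or a common neighbor of $p$ and some $v_i$ with $i\leq4$.
We call the latter an \textit{apex} with index $i$.
Say $J$ has $c$ corners and $z$ apexes, so that $z\leq3$ and $c+z\geq6$.
Let $\Phi$ be the graph on $\{1,2,3,4\}$ whose edges are these $c$ corners.

As in Step~1, the set $J$ is independent.
Each of its members has five neighbors outside $K$.
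These lie in $Y:=X\setminus J$, except that an apex might be adjacent to another vertex of $N(p)\cap H$.
Each apex has at most one such neighbor, as it has at most two neighbors in $N(p)$.
Also, no vertex of $N(p)\cap H$ is adjacent to two apexes, by \eqref{eq.tight}.
Since $|N(p)\cap H|=3$, there is at most one exceptional edge.
Writing $\nu(y)$ for the number of neighbors of $y$ in $J$, we have
\begin{equation}
\label{eq.lower}
\sum_{y\in Y}\nu(y)\geq5(c+z)-1,
\qquad
|Y|=20-c.
\end{equation}

For an upper bound, we first consider the corners.
If $y\in Y$ is adjacent to $\gamma$ corners in $J$, put $\beta(y):=\max\{\gamma-1,0\}$.
When $\gamma\geq2$, Lemma~\ref{lem.triple}(a) says that these corners either form a perfect matching of $\Phi$ or lie within a triple of indices.
A perfect matching arises for at most two vertices $y$, and a triple determines $y$.
Thus $\sum_{y\in Y}\beta(y)\leq E$, where
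\[
E:=2\cdot\#\{\text{perfect matchings of }\Phi\}+\sum_{|I|=3}\max\{e_\Phi(I)-1,0\}.
\]

Next, we consider the apexes.
We have $\nu(y)\leq1+\beta(y)$ unless $y$ is adjacent to an apex $x$ and to another $x'\in J$.
Suppose this happens, and let $i$ be the index of $x$.
Let $S$ consist of $p$, $x$, $x'$ and the neighbors of $x$ and $x'$ among $v_1,\ldots,v_4$.
Then $S$ is tight and $|S|\leq6$, so \eqref{eq.tight} gives $y\in H$.
There are two possibilities.
\begin{itemize}
\item
The vertex $y$ is remote.
It has at most two common neighbors with $p$, so it is adjacent to at most two apexes, and $\nu(y)\leq3+\beta(y)$.
\item
The vertex $y$ is adjacent to some $v_l$ with $l\leq4$.
Then it has three neighbors in the tight set $S\cup\{v_l\}$, which must therefore have seven elements.
This means that $x'$ is the corner whose indices are complementary to $\{i,l\}$.
In particular, $x'$ is unique, and so $\nu(y)=2$.
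Moreover, the pair $(x,x')$ determines $l$, and hence it determines $y$ as the common neighbor of $x$, $x'$ and $v_l$.
\end{itemize}
Let $\mu$ count the pairs consisting of an apex and an edge of $\Phi$ that avoids its index.
The second possibility occurs at most $\mu$ times, so
\[
\sum_{y\in Y}\nu(y)\leq(20-c)+E+2(c+z-6)+\mu.
\]
Comparing with \eqref{eq.lower}, we obtain
\begin{equation}
\label{eq.final}
(4c-E)+(3z-\mu)\leq9.
\end{equation}
Since $c\geq3$, there are seven possibilities for $\Phi$:
\begin{center}
\begin{tabular}{c|cccc|ccc}
$\Phi$&$K_4$&$K_4-e$&$K_3$ with a pendant edge&$K_3\cup K_1$&$C_4$&$P_4$&$K_{1,3}$\\\hline
$c$&6&5&4&3&4&3&3\\
$E$&14&10&6&2&8&4&3\\
$4c-E$&10&10&10&10&8&8&9
\end{tabular}
\end{center}
We always have $\mu\leq3z$, so the first four violate \eqref{eq.final}.
The last three are triangle-free, so $\mu\leq2z$.
Then $3z-\mu\geq z\geq6-c\geq2$, and these violate \eqref{eq.final} as well.
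\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
We have shown that $u(27)\leq87$ and $u(28)\leq92$, and \eqref{eq.schade} then gives $u(29)\leq98$ and $u(30)\leq105$.
A graph with $30$ vertices and $105$ edges has minimum degree at least $105-98=7$, and so it is $7$-regular.
It contains no two triangles that share an edge, since deleting their four vertices would leave at least $105-28+5=82>u(26)$ edges.
It contains no triangular prism, since deleting it would leave at least $105-42+9=72>u(24)$ edges.

Fix any vertex $p$.
The edges within $N(p)$ form a matching, so $t\leq3$, and \eqref{eq.corners} gives $|D|\geq20-2t$.
By Lemma~\ref{lem.trianglefree}(b), we have $t\geq1$, say with $v_1$ adjacent to $v_2$.
Then $12$ is not a corner.
For each $k\geq3$, at most one of $1k$ and $2k$ is a corner, since otherwise they would form a prism with $p,v_1,v_2,v_k$.
Hence $|D|\leq21-6=15$, which rules out $t=1$.

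If $t\geq2$, then we may assume that $v_3$ is adjacent to $v_4$.
This also excludes $34$, as well as one of $3k$ and $4k$ for each $k\geq5$.
Hence $|D|\leq11<20-2t$, a contradiction.
\end{proof}

\section{Discussion}
\label{section.discuss}

We have narrowed the gap between the upper and lower bounds on $u(n)$ for each $n\in\{24,\ldots,30\}$.
The gains carry over to larger $n$: by \eqref{eq.schade}, the values $u(31),\ldots,u(35)$ are at most $111$, $118$, $125$, $132$ and $140$, respectively.

The most natural remaining question is whether $u(22)$ equals $60$ or $61$, and our arguments do not answer it.
They rely on minimum degree at least $6$, whereas a graph with $22$ vertices and $61$ edges has average degree below $6$.

A more accessible question may be whether the bound $5n-49$ persists at $n=27$, that is, whether $u(27)\leq86$.
A graph with $87$ edges would satisfy \eqref{eq.sparse} with $j=1$ for sets of up to six vertices.
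However, it would have enough excess to contain triangular prisms, and we were unable to exclude these.
Finally, Lemma~\ref{lem.triple} and inequality \eqref{eq.sparse} are inexpensive to test, and they might help to prune an enumeration like the one in~\cite{AMP}.

\end{document}
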